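# Bialostocki's conjecture holds for all sufficiently large $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialostocki conjectured that for even $n$, any two zero-sum sequences of length $n$ in $\mathbb Z_n$ can be ordered so that their dot product is zero. We prove this for all sufficiently large $n$. We also settle the question for large odd $n$: up to the natural symmetries, the two known families of counterexamples are the only ones.

## 1. Introduction

The weighted Erdős–Ginzburg–Ziv theorem was conjectured by Caro [2] and proved by Grynkiewicz [6]. It says that if $w_1,\dots,w_k\in\mathbb Z_n$ have sum zero, then any sequence of $n+k-1$ elements of $\mathbb Z_n$ has terms $a_{j_1},\dots,a_{j_k}$, with distinct indices, such that $\sum w_ia_{j_i}=0$. For $k=n$ this requires $2n-1$ terms. Bialostocki conjectured that $n$ terms suffice if they have sum zero and $n$ is even.

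**Conjecture** ([1, Conjecture 14]). *Let $n$ be even, and let $w,a\in\mathbb Z_n^n$ satisfy $\sum w_i=\sum a_i=0$. Then $\sum_i w_ia_{\sigma(i)}=0$ for some $\sigma\in S_n$.*

Call a pair $(w,a)$ of zero-sum sequences in $\mathbb Z_n^n$ **bad** if no such $\sigma$ exists. Badness is preserved by reordering either sequence, adding a constant to all its terms, multiplying it by a unit, or exchanging $w$ and $a$. Pairs related by these operations are **equivalent**.

Two families of bad pairs are known for odd $n=2m+1\ge3$. Exponents denote multiplicities.

- **(I)** $w=(1,-1,0^{n-2})$ and $a=(0,1,\dots,n-1)$. This is Bialostocki's example (see [8]).
- **(II)** $n\equiv3\pmod4$ and $w=a=(0,1^m,(-1)^m)$. An equivalent example is due to Grynkiewicz and Zhuang [8].

Pair (I) is clearly bad. In (II), the integer dot product has absolute value less than $n$. It is $2$ modulo $4$ if the two zeros are paired, and odd otherwise.

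**Previous results.** The conjecture has been verified for $n=2,4,6,8$ (see [9]). Guo and Sun [9] proved it when $w$ is an arithmetic progression with even common difference. Grynkiewicz, Philipp and Ponomarenko [7] generalized their theorem in a study of consecutive integer weights over all finite abelian groups, and recorded the conjecture as open. Nagy [10] classified the sequences $a$ for which $\sum ia_{\sigma(i)}$ is never zero, extending the prime case in [5]. For primes $p>7$, Grynkiewicz and Zhuang [8] showed that every residue is a permuted dot product of two sequences of length $p$, provided all multiplicities are at most $(2p+1)/5$. To our knowledge, the conjecture was not known for any infinite set of even $n$.

**Theorem 1.1.** *There is an $n_0$ such that, for every $n\ge n_0$, a pair of zero-sum sequences in $\mathbb Z_n^n$ is bad if and only if $n$ is odd and the pair is equivalent to* (I) *or* (II). *In particular, Bialostocki's conjecture holds for every even $n\ge n_0$.*

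There is no further restriction on the sequences or on the factorization of $n$. We do not compute $n_0$, and the finitely many even $n<n_0$ are not settled here.

**Outline.** Section 3 treats the case where one sequence is almost constant, which produces (I). Section 4 shows that in any other bad pair, each sequence has two values of linear multiplicity. Section 5 uses medians and a transportation problem to reduce to sequences consisting of two almost constant halves. Section 6 analyses these exactly, which produces (II). Apart from the max-flow min-cut theorem, the proof is self-contained.

## 2. Conventions and tools

Put $G=\mathbb Z_n$, and write $\operatorname{ord}$ for additive order. We regard $w_i$ as the **label** of row $i$ and $a_j$ as the label of column $j$. A **line** is a row or a column. The **value** of a matching between rows and columns is the sum of $w_ia_j$ over its pairs. For zero-sum $w,a\in G^n$, translating either sequence does not change the value of any perfect matching.

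A **swap** consists of two rows $i,i'$ and two columns $j,j'$. Its two matchings have values differing by $(w_i-w_{i'})(a_j-a_{j'})$. We call this the **difference** of the swap, and may take it with either sign. The **span** of disjoint swaps with differences $d_1,\dots,d_t$ is
$$\{0,d_1\}+\dots+\{0,d_t\}.$$
Switching the swaps independently realizes every value in a translate of their span. Such local exchanges are also used in [8, 10].

Asymptotic statements concern families indexed by an infinite set of moduli $n$, and $n$ is always assumed large. The notation $\Omega(n)$ means at least $cn$ for a fixed $c>0$. When arguing by contradiction, we pass to subsequences freely.

Our first tool is a form of the weighted Erdős–Ginzburg–Ziv theorem [3, 6]; see also [12]. We will need its greedy proof as well as its statement.

**Lemma 2.1.** *Let $\Gamma$ be a finite abelian group, let $\emptyset\ne Y\subseteq\Gamma$, and let $\phi_1,\dots,\phi_k:C\to\Gamma$ be functions on a finite set $C$. Suppose that $0\in Y+\sum_i\phi_i(c)$ for every $c\in C$. If $|C|\ge|\Gamma|-|Y|+k$, then $0\in Y+\sum_i\phi_i(c_i)$ for some distinct $c_1,\dots,c_k\in C$.*

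*Proof.* Put $Y_0=Y$. In round $i$, use any unused $c\in C$ and set $Y_i=Y_{i-1}+\phi_i(c)$. While some unused $c$ satisfies $Y_{i-1}+\phi_i(c)\not\subseteq Y_i$, use it and add this translate to $Y_i$.

Every element of $Y_i$ lies in $Y+\phi_1(c_1)+\dots+\phi_i(c_i)$ for some distinct $c_1,\dots,c_i$. The first $i$ rounds use at most $i+|Y_i|-|Y|$ elements, so all $k$ rounds can be performed.

If $Y_k=\Gamma$, we are done. Otherwise some $c$ is never used. Then $Y_{i-1}+\phi_i(c)\subseteq Y_i$ for all $i$, so $0\in Y+\sum_i\phi_i(c)\subseteq Y_k$. ∎

For $Y\subseteq G$ put $\lambda_Y(x)=|(Y+x)\setminus Y|$. This function is symmetric and subadditive. For a subgroup $H$, put
$$\rho_H(Y)=\sum_{C\in G/H}\min\bigl(|Y\cap C|,\ |C\setminus Y|\bigr).$$
The next lemma is a variant of the averaging argument of Erdős–Heilbronn [4] and Olson [11].

**Lemma 2.2.** *Let $0\in D=-D\subseteq G$, $H=\langle D\rangle$ and $\Lambda=\max_{x\in D}\lambda_Y(x)$. If $|D|\ge24\Lambda$, then $\rho_H(Y)\le4\Lambda$.*

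*Proof.* For each coset $C$, let $S_C$ be a smaller one of $Y\cap C$ and $C\setminus Y$. For $x\in H$ we have $\lambda_Y(x)=\sum_C\lambda_{S_C}(x)$. Put $\rho=\rho_H(Y)$ and $s=\max_C|S_C|$. We may assume $s\ge1$.

Let $r=\lceil2s/|D|\rceil$, and let $E$ be the sum of $3r-2$ copies of $D$. We claim that $|E|\ge2s$. This is clear if $E=H$. Otherwise the Cayley graph of $H$ with respect to $D$ has vertices at distances $0,3,\dots,3r-3$ from $0$. The balls of radius one around them are disjoint subsets of $E$, so $|E|\ge r|D|\ge2s$.

Since $\sum_x|(S+x)\cap S|=|S|^2$ for every set $S$, the average of $\lambda_{S_C}$ over $E$ is at least $|S_C|/2$. Subadditivity now gives
$$\rho/2\le(3r-2)\Lambda\le(1+6\rho/|D|)\Lambda\le\Lambda+\rho/4.\qquad∎$$

**Lemma 2.3.** *Fix $q$, and let $n$ be a large multiple of $q$. Every bad pair has a set of $O_q(1)$ reserved lines such that no family of disjoint swaps avoiding them has a span containing a coset of $qG$.*

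*Proof.* Translate so that $0$ is a most frequent residue modulo $q$ among the rows, and also among the columns. From each nonzero residue class reserve $q^2$ rows, or all its rows if there are fewer. Do the same for columns. If this reserves $r$ rows and $s$ columns, also reserve $s$ rows and $r$ columns of residue $0$.

Any perfect matching of the unreserved lines extends to a perfect matching with value in $qG$, as follows. For each pair $(x,y)$ of nonzero residues occurring in the matching, add at most $q-1$ reserved pairs of that type, so that the number of such pairs is divisible by $q$. There are enough reserved lines, because a nonzero class with an unreserved line has $q^2$ reserved ones. Match the remaining lines of nonzero residue to reserved lines of residue $0$, and match the rest arbitrarily.

Suppose the span of some disjoint swaps on unreserved lines contains a coset of $qG$. Set these swaps to a state corresponding to an element of that coset. Match the other unreserved lines arbitrarily, and extend as above. Switching the swaps can now change the value by any element of $qG$. So the value $0$ is attained, a contradiction. ∎

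## 3. Sequences with few nonzero terms

In this section $w_1,\dots,w_k$ is a zero-sum sequence with $k=o(n)$. The column labels need not have sum zero. Call $w_1,\dots,w_k$ **solvable** if these $k$ rows can be matched to distinct columns with value $0$.

**Lemma 3.1.** *Suppose that $k\ge3$ and every $w_i$ has order at least $n/2$. Suppose also that the column labels include all but $o(n)$ elements of a coset of a subgroup $K$ with $|K|=\Omega(n)$. Then $w_1,\dots,w_k$ is solvable.*

*Proof.* Translate the columns so that the coset is $K$. Each $\gcd(w_i,n)$ is $1$ or $2$. There cannot be exactly one unit among the $w_i$, since then $n$ would be even and $\sum w_i$ would be odd. So we may order the rows so that $w_1K=w_2K\supseteq w_iK$ for all $i$.

Fix distinct column labels $x_4,\dots,x_k\in K$. Choose uniformly at random a solution $(x_1,x_2,x_3)\in K^3$ of $\sum w_ix_i=0$. Both $(x_1,x_3)$ and $(x_2,x_3)$ are uniform on $K^2$. There are at least $|K|^2$ solutions. At most $2|K|$ of them have $x_1=x_2$, since $\gcd(w_3,n)\le2$. Hence, with probability $1-o(1)$, the elements $x_1,\dots,x_k$ are distinct column labels. ∎

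**Lemma 3.2.** *Suppose that $k\ge3$, that no nonempty proper subsequence of $w_1,\dots,w_k$ has sum zero, and that there are $N=n-o(n)$ columns. Then $w_1,\dots,w_k$ is solvable.*

*Proof.* Suppose not. Order the rows so that $w_1$ has least order, and put $s_t=w_1+\dots+w_t$.

*Step 1: a greedy process.* Let $Y_0=\{0\}$, and let $C_0$ be the set of all columns. In round $t$, put
$$X_t=\{w_ta_j:j\in C_{t-1}\},\qquad Y_t=Y_{t-1}+X_t.$$
Choose $J_t\subseteq C_{t-1}$ with $Y_t=Y_{t-1}+\{w_ta_j:j\in J_t\}$, and put $C_t=C_{t-1}\setminus J_t$.

Every element of $Y_t$ is the value of a matching of the first $t$ rows into $J_1\cup\dots\cup J_t$. Also $s_ta_j\in Y_t$ for all $j\in C_t$. Since $s_k=0$ and the sequence is not solvable, the columns run out in some round $T\le k$.

We choose the sets $J_t$ as follows. Let $J_1$ contain one column for each element of $X_1$. For $t\ge2$, choose $x_t,x_t'\in X_t$ maximizing $\Lambda_t=\lambda_{Y_{t-1}}(x_t-x_t')$. Then choose an inclusion-minimal set $X_t^*\subseteq X_t$ with
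$$Y_{t-1}+\bigl(\{x_t,x_t'\}\cup X_t^*\bigr)=Y_t.$$
Let $J_t$ contain one column for each element of $\{x_t,x_t'\}\cup X_t^*$.

Put $c_t=|X_t^*|$ and $\gamma_t=|Y_t|-|Y_{t-1}|$. By minimality, for each $x\in X_t^*$ the set $Y_{t-1}+x$ has a *private point*, lying in none of the other chosen translates. Therefore $\gamma_t\ge\Lambda_t+c_t$. Since $|J_1|=|Y_1|$ and $|J_t|\le c_t+2$ for $t\ge2$,
$$\sum_{t=2}^T\Lambda_t\le\sum_{t=2}^T(\gamma_t-c_t)\le|Y_T|-N+2k\le o(n).\tag{3.1}$$

Put $L=\sqrt{n/k}$, so that $L\to\infty$ and $Lk=o(n)$. Call a round $t\ge2$ *wasteful* if $c_t\ge L$ and $\gamma_t<\frac{25}{24}c_t$. By (3.1), the other rounds $t\ge2$ use $o(n)$ columns in total.

*Step 2: all but $o(n)$ columns outside $J_1$ have labels in one coset of a proper subgroup.* This is trivial if no round is wasteful. Otherwise let $t$ be the first wasteful round. Then $C_{t-1}$ contains all but $o(n)$ columns outside $J_1$.

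Write $Y=Y_{t-1}$, $X=X_t$, $X^*=X_t^*$, $c=c_t$ and $H=\langle X-X\rangle$. Then $|H|\ge L$. Let $U$ be the union of the $H$-cosets more than half of which lie in $Y$, and let $S=Y\setminus U$. Since $\Lambda_t<c/24$, Lemma 2.2 gives
$$\rho:=|S|+|U\setminus Y|\le4\Lambda_t<c/6.$$
Also $\rho=o(n)$, by (3.1).

Let $z$ be a private point for $x\in X^*$. The coset $z-x+H$ contains $c-1>\rho$ elements outside $Y$, namely $z-x'$ for $x'\in X^*\setminus\{x\}$. Hence $z-x\in S$. In particular $S\ne\emptyset$.

Fix one private point for each $x\in X^*$. Of the $c|S|$ pairs in $S\times X^*$, exactly $c$ have these points as their sums. Any other sum has at most $|S|$ representations. Thus, if $|S|\ge2$, then
$$|S+X^*|\ge c+c(|S|-1)/|S|\ge3c/2.$$
The sets $S+X$ and $(Y\cap U)+X$ lie in different $H$-cosets, so this would give $\gamma_t\ge3c/2-|S|>4c/3$. This is impossible in a wasteful round. Therefore $S=\{y\}$ for some $y$.

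Now replace round $t$ by a choice of $\rho+1\le c$ columns of $C_{t-1}$ with distinct values of $w_ta_j$. Since $|U\setminus Y|\le\rho$, the corresponding translates of $Y$ cover $U+X$, which is a union of $H$-cosets. So every element of $U+X$ is the value of a matching of the first $t$ rows into the columns now used.

Every unused column $j$ with $s_{t-1}a_j\ne y$ satisfies $s_ta_j\in U+X$. Suppose there are at least $n/|H|+k$ such columns. Apply Lemma 2.1 to them in $G/H$, with initial set $(U+X)/H$ and functions $j\mapsto w_ia_j+H$ for $i>t$. This solves the sequence, a contradiction.

Thus all but $o(n)$ columns of $C_{t-1}$ satisfy $s_{t-1}a_j=y$. Since $s_{t-1}\ne0$, Step 2 follows.

*Step 3: conclusion.* Let $b+K$ be the coset from Step 2. Fewer than $|K|+k$ columns have labels in it. Otherwise Lemma 2.1, applied in $K$ to the functions $j\mapsto w_i(a_j-b)$ with $Y=\{0\}$, would give a solution.

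Consequently $J_1$ contains at least $n-|K|-o(n)$ columns with labels outside $b+K$. Their labels are distinct, so all but $o(n)$ elements of $G\setminus(b+K)$ are column labels. Moreover,
$$\operatorname{ord}(w_1)\ge|J_1|\ge n/2-o(n).$$
Since orders divide $n$, every $w_i$ has order at least $n/2$.

After passing to a subsequence, either $|K|=o(n)$ or $|K|=\Omega(n)$. Apply Lemma 3.1 to $G$ in the first case, and to another coset of $K$ in the second. This gives a contradiction. ∎

**Proposition 3.3.** *Let $w_1,\dots,w_k$ be nonzero elements with sum zero, where $k=o(n)$, and let there be $n$ columns. Then the sequence is solvable unless $k=2$, $w_1$ is a unit, and all column labels are distinct.*

*Proof.* Suppose first that there are at most $n-\Omega(n)$ distinct column labels. Split the rows into minimal zero-sum sequences and solve these successively. At least $n-k$ columns are available at each stage. A piece of length two is solved by two columns with equal labels. Longer pieces are solved by Lemma 3.2, since a choice of a failing piece for infinitely many $n$ would contradict that lemma.

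We may therefore assume that there are $n-o(n)$ distinct column labels. If every $w_i$ is a unit, Lemma 3.1 handles $k\ge3$, and the cases $k\le2$ are immediate.

Otherwise let $w_1$ be a nonunit and put $H=w_1G$, so that $2\le|H|\le n/2$. Run the procedure of Lemma 2.1 with $Y=\{0\}$ and $\phi_i(j)=w_ia_j$. The first round uses at most $|H|$ columns and produces $Y_1\subseteq H$ with $|Y_1|=(1-o(1))|H|$.

Every later set $V$ in the procedure is a union of translates of $Y_1$. Put
$$\Phi(V)=|V|-(|Y_1|-1)\,|(V+H)/H|.$$
This quantity is translation invariant. Each enlargement increases it by at least one, because a newly met coset receives at least $|Y_1|$ points. Also
$$1\le\Phi(V)\le\frac n{|H|}(|H|-|Y_1|+1)=\frac n{|H|}+o(n).$$
So the procedure uses at most $|H|+n/|H|+k+o(n)\le n/2+o(n)$ columns. Some column is never used, and $0\in Y_k$ as in Lemma 2.1. ∎

## 4. Finding labels of linear multiplicity

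Consider the following property of a family of pairs.

**(P)** There are $e,f\in G$ with $\operatorname{ord}(ef)=\Omega(n)$ such that each of $0,e$ labels $\Omega(n)$ rows and each of $0,f$ labels $\Omega(n)$ columns.

**Proposition 4.1.** *Every infinite family of bad pairs, none equivalent to* (I), *has a subsequence that satisfies* (P) *after translations.*

*Proof.* A **run** on a given set of rows and columns is the following procedure. Start with $Y_0=\{0\}$. Among the swaps on unused lines, choose one whose difference $x$ maximizes $\lambda_{Y_t}(x)$, and put $Y_{t+1}=Y_t\cup(Y_t+x)$. Stop when no available swap enlarges $Y_t$.

Let $T$ be the greatest length of a run on any set of rows and columns. We may assume that either $T=o(n)$ or $T=\Omega(n)$.

*Case 1: $T=o(n)$.* Put $H_0=G$, and perform a run on all lines. In general, suppose that all swaps on the current lines have differences in $H_i$. Perform a run on these lines, and let $H_{i+1}\le H_i$ be the stabilizer of its final set. If $H_{i+1}=H_i$, the final set equals $H_i$, and we stop. Otherwise delete the lines used in the run and repeat. All remaining swaps then have differences in $H_{i+1}$.

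Since $|H_i|\le n/2^i$, the total length of these runs is at most $\sum_i\min(T,n/2^i)=o(n)$. We obtain a subgroup $H$, a set $R$ of rows and a set $C$ of columns, with $|R|=|C|=n-o(n)$, such that:

- every swap within $R\times C$ has its difference in $H$;
- some family $\mathcal A$ of $o(n)$ disjoint swaps within $R\times C$ has span $H$.

Translate so that a row of $R$ and a column of $C$ have label $0$. Then $w_ia_j\in H$ for all $i\in R$ and $j\in C$.

If $H=0$ and the labels of $C$ generate $G$, then all rows in $R$ have label $0$. Proposition 3.3 shows that the pair is either not bad or equivalent to (I). The same holds with rows and columns exchanged.

In every other case, the functions $j\mapsto w_ia_j+H$ on $C$, for $i\notin R$, take values in a subgroup of $G/H$ of order at most $n/2$. Their sum is zero, since
$$\sum_{i\notin R}w_ia_j=-\sum_{i\in R}w_ia_j\in H.$$
By Lemma 2.1, the rows outside $R$ can be matched into $C$, avoiding $\mathcal A$, with value in $H$. Likewise, the columns outside $C$ can be matched into $R$, avoiding $\mathcal A$, with value in $H$. Match the other lines outside $\mathcal A$ arbitrarily. The value so far lies in $H$, and $\mathcal A$ can cancel it. Thus Case 1 is impossible.

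*Case 2: $T\ge cn$ for a fixed $c>0$.* Fix a run of length $T$. Let $D_t$ consist of $0$ and the differences, with both signs, of all swaps available after $t$ steps. Put $H_t=\langle D_t\rangle$ and $L=\lceil4/c\rceil$. At least $cn/4$ times $t<T/2$ satisfy $|Y_{t+1}|-|Y_t|\le L$. Call these times *slow*.

We claim that $|D_t|<24L$ at some slow time. Otherwise Lemma 2.2 gives $\rho_{H_t}(Y_t)\le4L$ at every slow time. The subgroups $H_t$ decrease, so they take $O(\log n)$ values. Fix one value $H$, and consider the first slow time with $H_t=H$. At that time at most $4L$ cosets of $H$ are partly filled by $Y_t$. Only these cosets can change afterwards. At each slow time with $H_t=H$, each of them contains at most $4L$ or at least $|H|-4L$ points of $Y_t$. So $|Y_t|$ has $O(1)$ possible values at these times. Since $|Y_t|$ strictly increases, there are only $O(\log n)$ slow times in all. This contradiction proves the claim.

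Fix $t<T/2$ with $|D_t|=O(1)$. At least $T/2$ swaps are chosen afterwards, all with differences in $D_t$. A difference $x$ can be chosen at most $\operatorname{ord}(x)-1$ times, because the span is then invariant under $x$. Hence some available swap has a difference $(w_i-w_{i'})(a_j-a_{j'})$ of order $\Omega(n)$. Multiplication by either factor therefore has a kernel of bounded size.

Every available row $h$ satisfies $(w_h-w_i)(a_j-a_{j'})\in D_t$. So the available rows carry $O(1)$ distinct labels. The same holds for the available columns. Some quadruple of labels is therefore used by $\Omega(n)$ of the later swaps, and its difference has order $\Omega(n)$. Translating gives (P). ∎

## 5. Reduction to two labels on each side

**Proposition 5.1.** *Suppose there is an infinite family of bad pairs satisfying* (P), *none equivalent to* (II). *Then there is such a family in which each of the four multiplicities in* (P) *is $n/2+o(n)$.*

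*Proof.* Put $d=ef$. We may assume that $q=n/\operatorname{ord}(d)$ is constant, so that $\langle d\rangle=qG$. Reserve lines as in Lemma 2.3. Fix $\delta>0$ such that the four multiplicities in (P) are at least $4\delta n$. We use the following observation.

$(*)$ *There is no family of at most $\delta n$ disjoint swaps on unreserved lines that can be split into groups with total differences $z_1d,z_2d,\dots$, where the $z_s$ are integers in $[0,\delta n]$ and $\sum z_s\ge n$.*

Indeed, we could add $\lfloor\delta n\rfloor$ further swaps with difference $d$. The span would then contain $0,d,\dots,nd$, contrary to Lemma 2.3.

Since $e$ has order $\Omega(n)$, we can partition $G$ into at most $M=O(1)$ progressions with difference $e$, each having at most $\delta n$ terms. Choose the constant $M$ to work for $f$ as well.

List the distinct row labels as $u_1,u_2,\dots$ in nonincreasing order of multiplicity. By a diagonal argument, we may assume that the multiplicity of $u_i$ is $(p_i+o(1))n$ for each fixed $i$, with multiplicity zero if the list has ended. Define $v_j$ and $p_j'$ similarly for columns. Call a label *popular* if its limiting proportion is positive.

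*Step 1: $\sum p_i=\sum p_j'=1$.* Suppose that $\sum p_i=1-2\gamma<1$. Put $\kappa=\min(\delta,\gamma/5)$ and $L=\lceil2/\kappa\rceil$, and fix an integer $r\ge2ML/\gamma$. At least $\gamma n$ unreserved rows have labels other than $u_1,\dots,u_r$. Each such label has multiplicity at most $n/r$.

Greedily pair these rows so that the two labels in a pair lie in the same progression, at least $L$ steps apart. The unpaired rows carry at most $L$ labels from each progression, so there are at most $MLn/r\le\gamma n/2$ of them. We therefore obtain $\lfloor\kappa n\rfloor$ pairs. Combine each with two columns labelled $0,f$. The resulting swaps have differences $zd$ with $L\le z\le\delta n$, contradicting $(*)$. The argument for columns is the same.

*Step 2: integer positions.* Let $u=u_i$ be popular. Two of $0,u,\dots,Mu$ lie in the same progression. Thus $bu=ze$ for some integers $1\le b\le M$ and $|z|\le\delta n$.

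A group of $b$ swaps with row labels $u,0$ and column labels $f,0$ has total difference $|z|d$, for a suitable choice of signs. There are $\Omega(n)$ disjoint groups of this kind. By $(*)$, $z$ is bounded as $n\to\infty$.

Put $B=M!$. After another diagonal argument, there are integers $x_i,y_j$, independent of $n$, such that for each popular label and all large $n$,
$$Bu_i=x_ie,\qquad Bv_j=y_jf.\tag{5.1}$$
Call these integers *positions*. Since $e$ and $f$ have unbounded order, the zero labels have position $0$, while $e$ and $f$ have position $B$.

From now on $i,j$ index popular labels only. Let $\mu$ be the probability measure on $\mathbb Z$ obtained by placing mass $p_i$ at $x_i$ for each $i$. Define $\nu$ similarly for columns.

*Step 3: transportation plans.* Fix a row index $\beta$ and a column index $\alpha$. A *plan* is a finitely supported array of nonnegative rationals $\xi_{ij}$, for $i\ne\beta$ and $j\ne\alpha$, such that
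$$\sum_j\xi_{ij}<p_i,\qquad\sum_i\xi_{ij}<p_j',\qquad\sum_{i,j}\xi_{ij}>1-p_\beta-p_\alpha'.$$
Its *cost* is $\sum\xi_{ij}(x_i-x_\beta)(y_j-y_\alpha)$.

No plan has cost zero. Given such a plan, choose $N=n-O(1)$ so that every $N\xi_{ij}$ is a multiple of $B^2$. Match $N\xi_{ij}$ rows labelled $u_i$ to columns labelled $v_j$. Translate the sequences by $-u_\beta$ and $-v_\alpha$. By (5.1), this partial matching then has value
$$\sum_{i,j}\frac{N\xi_{ij}}{B^2}(x_i-x_\beta)(y_j-y_\alpha)\,d=0.$$
By the last inequality defining a plan, there are fewer unmatched rows with nonzero label than columns with label zero. So the matching extends to a perfect matching of value zero, a contradiction.

Plans are closed under rational convex combinations. Hence, for fixed $\beta,\alpha$,
$$\text{there cannot be both a plan of cost}\ge0\text{ and a plan of cost}\le0.\tag{5.2}$$

Let $P_+$ and $P_-$ be the $\mu$-masses strictly above and strictly below $x_\beta$. Define $Q_+$ and $Q_-$ using $\nu$ and $y_\alpha$. We claim that
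$$P_++Q_-<1\ \text{ and }\ P_-+Q_+<1\quad\Longrightarrow\quad\text{some plan has cost}\ge0.\tag{5.3}$$

To see this, divide the indices $i\ne\beta$ into three classes by the sign of $x_i-x_\beta$, and do the same for columns. Give each class its total mass as capacity. Allow flow between a row class and a column class unless their signs are strictly opposite. By max-flow min-cut, the maximum flow is the least of
$$1-p_\beta,\quad1-p_\alpha',\quad2-p_\beta-p_\alpha'-P_+-Q_-,\quad2-p_\beta-p_\alpha'-P_--Q_+.$$
This exceeds $1-p_\beta-p_\alpha'$. Distribute the flow proportionally within the classes, truncate to finite support, and decrease the positive entries slightly to rationals. This proves (5.3).

In the same way, some plan has cost $\le0$ if $P_++Q_+<1$ and $P_-+Q_-<1$.

*Step 4: medians.* Choose $\beta$ so that $x_\beta$ is the least integer with $\mu((-\infty,x_\beta])\ge1/2$. Choose $\alpha$ similarly. Then $P_-,Q_-<1/2$ and $P_+,Q_+\le1/2$. By (5.3), some plan has cost $\ge0$. By (5.2), none has cost $\le0$, which forces $P_+=Q_+=1/2$. Thus each measure splits into a lower half and an upper half, each of mass exactly $1/2$.

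Suppose the lower half of $\mu$ contains a position smaller than $x_\beta$. For $i\ne\beta$ and $j\ne\alpha$, put $\xi_{ij}=2p_ip_j'$ if one index is in a lower half and the other is in an upper half. Put $\xi_{ij}=0$ otherwise.

This array has total mass $1-p_\beta-p_\alpha'$. Every term of its cost is nonpositive, and some term is negative. Its row and column sums are at most $p_i$ and $p_j'$, with strict inequality in the upper halves. We may therefore add a small positive mass at one pair of upper indices while keeping the cost negative. Truncating and rounding down slightly gives a plan of negative cost, contradicting (5.2).

So the lower half of $\mu$ is a single atom. By symmetry, negating the positions on one side or exchanging the sides, the same holds for the other three halves. Hence both $\mu$ and $\nu$ have mass $1/2$ at $0$ and mass $1/2$ at $B$.

*Step 5: merging labels with the same position.* By (5.1), every popular row label has the form $u+\tau$, with $u\in\{0,e\}$ and $B\tau=0$. There are at most $2B$ such labels.

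Let $\tau\ne0$. Replacing $B$ copies of $u+\tau$ by $u$ preserves the zero sum. It also preserves badness. Indeed, suppose the new pair has a perfect matching of value zero. Among the $\Omega(n)$ rows labelled $u$, some $B$ have partners with the same value of $\tau a_j$. Relabelling these rows $u+\tau$ changes the value by $B\tau a_j=0$, and recovers the old pair up to order.

For each popular row label other than $0,e$, repeat this replacement until between $2$ and $B+1$ copies remain. Do the same for columns. The resulting pair is bad, and its four multiplicities are $n/2+o(n)$. If any replacement was made, one sequence has three distinct repeated labels, so the new pair is still not equivalent to (II). ∎

## 6. The extremal case

**Proposition 6.1.** *In a family of bad pairs satisfying* (P), *with all four multiplicities $n/2+o(n)$, every pair with $n$ large is equivalent to* (II).

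*Proof.* Put $d=ef$, and assume that $q=n/\operatorname{ord}(d)$ is constant. There are $n/2-o(n)$ disjoint swaps with difference $d$, so Lemma 2.3 gives $q\le2$.

Write $x\approx y$ if $x-y$ is within $o(n)$ of a multiple of $n$. All estimates below are uniform in the lines and sets involved.

Let $g_0,g_1$ count the rows labelled $0,e$, and let $h_0,h_1$ count the columns labelled $0,f$. Call these lines *ordinary*. Let $X$ and $Z$ be the sets of remaining, *exceptional*, rows and columns. Put $y_i=fw_i$ for $i\in X$ and $y_j=ea_j$ for $j\in Z$. For $J\subseteq X\cup Z$, let $y(J)$ be the corresponding sum. Finally, put $\Delta=n-g_0-h_0$.

Match the lines of $J$ to ordinary lines with nonzero labels, and the other exceptional lines to lines labelled $0$. In a matching of the remaining lines, the number of pairs labelled $(e,f)$ can be any integer from $\max(0,\Delta-|J|)$ to $\min(g_1-|J\cap Z|,\ h_1-|J\cap X|)$. Hence there is an integer $\theta=o(n)$, with $\theta\ge|\Delta|$, such that
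$$y(J)+td\ne0\quad\text{whenever}\quad\max(0,\Delta-|J|)\le t\le n/2-\theta.\tag{6.1}$$
In particular, there is no set $J$ and integer $z$ with
$$y(J)=zd,\qquad-n/3\le z\le\min(0,|J|-\Delta).\tag{6.2}$$

We may *reflect* the rows by $w\mapsto e-w$, or the columns by $a\mapsto f-a$. Choose $\theta$ to work for all four resulting pairs.

Below we assign *heights* $\eta\in\frac12\mathbb Z$ to lines, and write $\eta(J)$ for the sum of the heights in $J$. An ordinary line has height $0$ if its label is $0$, and height $1$ otherwise. A reflection replaces each height $\eta$ on its side by $1-\eta$. A line is *low* if $\eta\le0$, *high* if $\eta\ge1$, and *neutral* if $\eta=1/2$. If there are $\ell$ low lines in total, the set $J_0$ of low exceptional lines satisfies
$$|J_0|-\Delta=\ell-n.\tag{6.3}$$

### Case $q=1$

Multiply by units so that $e=f=1$. By (6.1), every $y(J)$ lies within $o(n)$ of the arc $[0,n/2]$ modulo $n$. The zero-sum conditions give $y(X)=-g_1\approx n/2$ and $y(Z)=-h_1\approx n/2$. Considering both $J$ and $J\cup Z$, we see that $y(J)\approx0$ or $y(J)\approx n/2$ for every $J\subseteq X$. The same holds for $J\subseteq Z$.

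Each exceptional label can therefore be written as
$$\varepsilon n/2+\eta,\qquad\varepsilon\in\{0,1\},\quad\eta=o(n).$$
This defines its height. Call the line *big* if $\varepsilon=1$.

Add the positive heights in $X$ one at a time. Each step has size $o(n)$, and each partial sum is within $o(n)$ of a multiple of $n/2$. So all these partial sums are $o(n)$. The same applies to negative heights and to $Z$. Thus
$$\sum_{X\cup Z}|\eta|=o(n).$$
It follows that each of $X$ and $Z$ contains an odd number of big lines.

If $J$ contains an even number of big lines, then $\eta(J)$ is an integer and $y(J)=\eta(J)$. If $\ell\ge n+1$, then $J_0$, with one big line removed if necessary, satisfies (6.2). Hence
$$\ell\le n\quad\text{for every choice of reflections.}\tag{6.4}$$

*Suppose $n$ is even.* All heights are integers. By (6.4), exactly half the rows and half the columns are low. Reflecting the rows preserves $\ell=n$ and changes the parity of the number of low big lines. So for one choice $J_0$ contains an even number of big lines and satisfies (6.2), a contradiction.

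*Suppose $n=2m+1$.* By (6.4), some line is neutral. We may assume it is a row. Neutral lines are big.

We first show that there are only two big lines. The equivalent pair $(2w-1,2a-1)$ has integer representatives $2\eta-1$ for its labels. These are even on big lines, odd on other lines, $\pm1$ on ordinary lines, and $0$ on neutral lines.

Match the neutral row to a big column, match every other exceptional line to an ordinary line, and complete the matching. The number $b$ of big lines is even, and exactly $n-b+1$ products are odd. So the integer value is even.

Suppose there is a third big line. It has an even label $x$ and a partner labelled $c=\pm1$. We may arrange that an ordinary line labelled $1$ on the same side has an ordinary partner labelled $-c$. Exchanging the two partners changes the value by $\pm2(x-1)\equiv2\pmod4$. So we can make the value divisible by $4$.

Now keep fixed the pairs involving exceptional lines; they contribute $o(n)$. The values of the matchings of the remaining ordinary lines form a progression with difference $4$ from $-n+o(n)$ to $n-o(n)$. The total can therefore be made zero, a contradiction.

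So there is exactly one big row, which is neutral, and exactly one big column. Suppose the column is not neutral. Reflect so that at least $m$ rows and $m+1$ columns are low. If the big column is high, $J_0$ satisfies (6.2). If it is low, its height is at most $-1/2$, and $J_0$ together with the neutral row satisfies (6.2). Thus both big lines are neutral.

Now $J_0$ contains no big lines, and all its heights are at most $-1$. By (6.2) and (6.3), $\ell\ge n$ is impossible for every choice of reflections. So each side has exactly $m$ low and $m$ high lines, and $\ell=n-1$. If $J_0$ were nonempty, it would again satisfy (6.2). Hence $J_0$ is empty for every choice of reflections, and the two neutral lines are the only exceptional lines.

Both $2w-1$ and $2a-1$ are therefore rearrangements of $(0,1^m,(-1)^m)$. If $m$ is even, pairing the zeros and using each of the four sign patterns $m/2$ times gives value zero. So $m$ is odd, and the pair is equivalent to (II).

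### Case $q=2$

Write $n=2m$. Then $\langle d\rangle=2G$ has order $m$. By (6.1),
$$y(J)\text{ even}\quad\Longrightarrow\quad y(J)=zd\text{ for an integer }z\text{ with }|z|\le\theta.\tag{6.5}$$
This integer is unique and is additive over disjoint sets with even $y$-sums, since $3\theta<m$. For an exceptional line with $y_i$ even, define its height by $y_i=\eta_id$ with $|\eta_i|\le\theta$.

If all the $y_i$ are even, reflect so that at least $m$ rows and $m$ columns are low. Then $J_0$ satisfies (6.2), a contradiction.

So some $y_i$ is odd. After exchanging the sequences if necessary, $f$ is odd. Since $\gcd(ef,n)=2$, it follows that $f$ is a unit and $\gcd(e,n)=2$. Multiply by units so that $e=2$ and $f=1$. Every column now has an integer height congruent to its label modulo $m$. The number of rows with odd labels is even, positive, and $o(n)$. Call them *odd rows*.

*Suppose exactly $m$ columns have height $0$ and $m$ have height $1$.* Apply the Erdős–Ginzburg–Ziv theorem, which is Lemma 2.1 with $\Gamma=\mathbb Z_m$, $Y=\{0\}$ and $m$ equal functions. It splits the rows into two halves, each with sum divisible by $m$. One half contains both an odd and an even row.

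Since $\sum a_j=0$, some column has label $c+m$ with $c\in\{0,1\}$. Match the chosen half to the columns of height $c$, pairing an odd row and an even row with columns labelled $c+m$ and $c$. Match the other half to the other columns. The value is $0$ or $m$, and switching the two specified pairs changes it by $m$. This contradicts badness.

*In all other cases,* we can reflect the columns so that the set $Z_0$ of low exceptional columns satisfies either
$$h_0+|Z_0|\ge m+1,\qquad\text{or}\qquad h_0+|Z_0|=m\ \text{ and }\ \eta(Z_0)\le-1.$$
Suppose that, after possibly reflecting the rows, some $X_0\subseteq X$ satisfies
$$g_0+|X_0|\ge m-1,\qquad y(X_0)=2z\ \text{ for an integer }z\in[-\theta,0].\tag{6.6}$$
Then $X_0\cup Z_0$ satisfies (6.2). So (6.6) is impossible.

If there are exactly two odd rows, reflect so that at least $m-1$ even rows are low. The low exceptional even rows then satisfy (6.6). Hence there are at least four odd rows.

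By (6.5), the labels $x,x'$ of any two odd rows satisfy $x+x'\approx0$. Using three odd rows gives $2x\approx0$. Thus all odd labels have the form
$$\varepsilon m+2\eta,\qquad\eta\in\tfrac12\mathbb Z,\quad\eta=o(n),$$
with a common $\varepsilon\in\{0,1\}$. This defines their heights. For a pair of odd rows, the integer in (6.5) is the sum of their heights. By additivity, it equals $\eta(J)$ whenever $J$ contains an even number of odd rows.

If no row is neutral, reflect so that at least $m$ rows are low. The low exceptional rows, with one odd row removed if necessary, satisfy (6.6). So some odd row is neutral, with label $\varepsilon m+1$.

Some exceptional column has a label $v\approx m$. Otherwise all exceptional column labels would equal their heights, and their sum would be $\eta(Z)\approx0$. But this sum is $-h_1\approx m$.

Match the neutral row to this column. Match another odd row, with label $\varepsilon m+2\eta'$, to a column labelled $c\in\{0,1\}$, where $c\equiv v\pmod2$. Match all other exceptional lines to lines labelled $0$. The value so far is even, and it equals
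$$\varepsilon m(v+c)+v+2\eta'c\approx m.$$
The remaining ordinary lines can contribute $2t$ for every integer $t\in[n/8,3n/8]$, so they can cancel this value. This contradiction excludes $q=2$ and proves the proposition. ∎

## 7. Proof of Theorem 1.1

The pairs (I) and (II) are bad, as shown in the introduction. Suppose that for infinitely many $n$ there is a bad pair equivalent to neither. By Proposition 4.1, a subsequence of these pairs satisfies (P) after translations. By Proposition 5.1, there is then an infinite family of bad pairs satisfying (P), none equivalent to (II), with all four multiplicities $n/2+o(n)$. This contradicts Proposition 6.1. ∎

## References

1. A. Bialostocki, *Some problems in view of recent developments of the Erdős–Ginzburg–Ziv theorem*, Integers **7** (2007), no. 2, A07.
2. Y. Caro, *Zero-sum problems — a survey*, Discrete Math. **152** (1996), 93–113.
3. P. Erdős, A. Ginzburg and A. Ziv, *Theorem in the additive number theory*, Bull. Res. Council Israel **10F** (1961), 41–43.
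4. P. Erdős and H. Heilbronn, *On the addition of residue classes mod $p$*, Acta Arith. **9** (1964), 149–159.
5. A. Gács, T. Héger, Z. L. Nagy and D. Pálvölgyi, *Permutations, hyperplanes and polynomials over finite fields*, Finite Fields Appl. **16** (2010), 301–314.
6. D. J. Grynkiewicz, *A weighted Erdős–Ginzburg–Ziv theorem*, Combinatorica **26** (2006), 445–453.
7. D. J. Grynkiewicz, A. Philipp and V. Ponomarenko, *Arithmetic-progression-weighted subsequence sums*, Israel J. Math. **193** (2013), 359–398; arXiv:1102.5351.
8. D. J. Grynkiewicz and J. Zhuang, *Weighted sequences in finite cyclic groups*, Appl. Math. E-Notes **9** (2009), 40–46; arXiv:0710.3718.
9. S. Guo and Z.-W. Sun, *On Bialostocki's conjecture for zero-sum sequences*, Acta Arith. **140** (2009), 329–334.
10. Z. L. Nagy, *Permutations over cyclic groups*, European J. Combin. **41** (2014), 68–78; arXiv:1211.6875.
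11. J. E. Olson, *Sums of sets of group elements*, Acta Arith. **28** (1975), 147–156.
12. X. Zeng and P. Yuan, *Weighted Davenport's constant and the weighted EGZ theorem*, Discrete Math. **311** (2011), 1940–1947.
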